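\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,amsfonts}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\au}{\sim_{\mathrm{au}}}
\newcommand{\Gau}{\sim_{G\text{-}\mathrm{au}}}

\title[]{Equivariant *-homomorphisms, Rokhlin actions and a back-and-forth argument}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Gardella and Santiago, of finite group actions with the Rokhlin property on separable C*-algebras and of the equivariant *-homomorphisms between them. Equivariant maps and conjugacies come from a single back-and-forth construction, in which every tolerance equals one. No summable errors and no intertwining theorem are needed.
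\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Once a class of operator algebras is understood, it is natural to ask for a classification of its symmetries. For the hyperfinite II$_1$ factor, this was carried out by Connes for periodic automorphisms in \cite{Connes}, and by Jones for actions of finite groups in \cite{Jones}. On C*-algebras, finite group actions are much harder to classify, and the most complete results concern those with the Rokhlin property.

Building on work of Herman and Jones \cite{HJ}, Izumi showed in \cite[Theorem 3.5]{Izumi} that two Rokhlin actions of a finite group on a separable unital C*-algebra are conjugate whenever they are pointwise approximately unitarily equivalent. His proof is an intertwining in the style of Evans and Kishimoto \cite{EK}. Nawata treated algebras of almost stable rank one in \cite{Nawata}. The theorem for all separable C*-algebras is due to Gardella and Santiago \cite{GS}, who obtained it from a classification of equivariant *-homomorphisms. Barlak, Szab\'o and Voigt streamlined their method and extended it to compact quantum groups in \cite[Section 5]{BSV} (see also \cite{GKL}), and Gir\'on Pacheco and Szab\'o have recently adapted it to anomalous actions in \cite{GPS}.

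The method of \cite{GS} has four steps. First, a homomorphism is perturbed to an almost equivariant one, with an estimate for how far it moves. Second, this is iterated with summable errors to produce an equivariant map. Third, equivariant maps are shown to be unique up to conjugation by fixed unitaries. Fourth, the uniqueness theorem and equivariant maps in both directions are fed into Elliott's intertwining theorem \cite{Elliott}, which is another iteration with summable errors.

In this paper we replace both iterations by one induction, in which no errors accumulate. Instead of comparing each map with the previous one, we record a finite $G$-invariant set of pairs $(a,b)\in A\times B$, and we require only that some map $\phi$ in the given approximate unitary equivalence class satisfy $\|\phi(a)-b\|<1$ for all of them. Averaging over a Rokhlin tower preserves these inequalities, so a pair with prescribed first entry can always be added. The requirement is symmetric in $A$ and $B$ when the class is invertible, so if both actions have the Rokhlin property we may prescribe the second entry instead. At the end, convergence, equivariance and surjectivity all follow from the same remark: a continuous seminorm that is bounded on a dense set is zero. The uniqueness theorem plays no part in the construction of the conjugacy. We recover in full the abstract classification results of \cite{GS}, namely Propositions 3.1 and 3.2 and Theorems 3.2, 3.3 and 3.4 there, without the continuity assumption on the classifying functor. (The Cuntz semigroup results of \cite[Sections 4 and 5]{GS} are not discussed here.)

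Some of the ingredients are not ours. Averaging over a Rokhlin tower goes back to \cite{Izumi}, the unitary in Lemma \ref{lem: averaging} is the one used in \cite{GS}, and the description of the average as a *-homomorphism follows \cite{BS} and \cite{BSV}. The proof of Proposition \ref{prop: uniqueness} is that of \cite{GS}, and is included for completeness. The idea of running a back-and-forth argument on approximate relations, rather than on maps, comes from Ben Yaacov's Fra\"iss\'e theory for metric structures \cite{BY} (see also \cite{Masumoto}). Our contribution is the extension property of invariant relations in Lemma \ref{lem: forth}, and the resulting proof of Theorem \ref{thm: main}. The proofs use only elementary C*-algebra theory.

The paper has two further sections. In Section 2, we fix notation and describe the averaging procedure. In Section 3, we prove the uniqueness and existence theorems, and deduce the classification of equivariant maps and of actions.

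\section{Preliminary notions and results}

Throughout, $G$ is a finite group with unit $e$, and $(A,\alpha)$ and $(B,\beta)$ are C*-algebras with actions of $G$. They are not assumed to be unital, and are separable only when this is stated. We write $\widetilde B$ for $B$ with a new unit adjoined, $B^\beta$ for the fixed point algebra, and $\U(1+B)$ for the group of unitaries of $\widetilde B$ that lie in $1+B$. Every unitary of $\widetilde B$ is a scalar multiple of one in $\U(1+B)$. Homomorphisms and actions are extended unitally to unitizations, and composition is denoted by juxtaposition.

\subsection{Approximate unitary equivalence}

For *-homomorphisms $\phi,\psi\colon A\to B$, we write $\phi\au\psi$ if for every finite set $F\subseteq A$ and every $\varepsilon>0$ there is a unitary $u\in\widetilde B$ with
$$\|u\phi(a)u^*-\psi(a)\|<\varepsilon\quad\text{for all } a\in F.$$
If $\phi$ and $\psi$ are equivariant and $u$ can always be taken in $\widetilde{B^\beta}$, we write $\phi\Gau\psi$.

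The relation $\au$ is an equivalence relation, and it is preserved by composition on either side. Its equivalence classes, which we simply call \emph{classes}, are closed under pointwise limits. The group $G$ acts on the *-homomorphisms from $A$ to $B$ by
$$g\cdot\phi=\beta_g\,\phi\,\alpha_{g^{-1}},$$
and the fixed points are the equivariant maps.

\begin{definition}
Let $X$ be a class of *-homomorphisms from $A$ to $B$.
\begin{itemize}
\item[(i)] We call $X$ \emph{invariant} if $\beta_g\phi\au\phi\alpha_g$, or equivalently $g\cdot\phi\in X$, for all $g\in G$ and for one (hence every) $\phi\in X$.
\item[(ii)] A class $Y$ of *-homomorphisms from $B$ to $A$ is an \emph{inverse} of $X$ if $\chi\phi\au\id_A$ and $\phi\chi\au\id_B$ for $\phi\in X$ and $\chi\in Y$.
\end{itemize}
\end{definition}

An inverse of an invariant class is invariant, since
$$\alpha_g\chi\au\chi\phi\alpha_g\chi\au\chi\beta_g\phi\chi\au\chi\beta_g.$$

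\subsection{The Rokhlin property and averaging}

We use the same definition as \cite{GS}, which is taken from \cite{Santiago}.

\begin{definition}\label{def: Rokhlin}
The action $\beta$ has the \emph{Rokhlin property} if for every pair $\lambda=(F,\varepsilon)$, with $F\subseteq B$ finite and $\varepsilon>0$, there are mutually orthogonal positive contractions $r_{g,\lambda}\in B$, for $g\in G$, such that
$$\|\beta_g(r_{h,\lambda})-r_{gh,\lambda}\|<\varepsilon,\qquad \|r_{g,\lambda}b-br_{g,\lambda}\|<\varepsilon,\qquad \Big\|\sum_{k\in G}r_{k,\lambda}b-b\Big\|<\varepsilon$$
for all $g,h\in G$ and $b\in F$.
\end{definition}

Suppose that $\beta$ has the Rokhlin property, and direct the pairs $\lambda$ by letting $F$ increase and $\varepsilon$ decrease. Let $Q$ be the C*-algebra of bounded nets in $\widetilde B$ modulo the nets that tend to zero. The norm of the element represented by $(x_\lambda)$ is $\limsup_\lambda\|x_\lambda\|$. We regard $\widetilde B$ as the subalgebra of constant nets, and let $\beta$ act on $Q$ entrywise. The nets $(r_{g,\lambda})$ define mutually orthogonal positive contractions $r_g\in Q$ which commute with $B$ and satisfy
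$$\beta_g(r_h)=r_{gh}\qquad\text{and}\qquad \sum_{k\in G}r_kb=b$$
for all $g,h\in G$ and $b\in B$.

\begin{lemma}\label{lem: averaging}
Suppose that $\beta$ has the Rokhlin property.
\begin{itemize}
\item[(i)] If $b_g\in B$ for $g\in G$, then $\big\|\sum_g r_gb_g\big\|\le\max_g\|b_g\|$.
\item[(ii)] If $u_g\in\U(1+B)$ for $g\in G$, then there is $w\in Q$, represented by a net of unitaries $w_\lambda\in\widetilde B$, such that
$$wbw^*=\sum_{g\in G}r_gu_gbu_g^*\quad\text{for all } b\in B.$$
If $u_g=\beta_g(u_e)$ for all $g$, then the $w_\lambda$ can be taken in $\widetilde{B^\beta}$.
\end{itemize}
\end{lemma}

\begin{proof}
Multiplying $\sum_k r_kb=b$ by $r_g$ gives $r_g^2b=r_gb$. Hence $\theta((b_g)_g)=\sum_g r_gb_g$ defines a *-homomorphism $\theta\colon\bigoplus_{g\in G}B\to Q$. It is contractive, which proves (i).

The tuple $(u_g)_g$ is a unitary in the unitization of $\bigoplus_g B$. Its image under the unital extension of $\theta$ is the unitary $w=1+\sum_g r_g(u_g-1)$, and the formula for $wbw^*$ holds because $b=\theta(b,\dots,b)$. Represent $w$ by a net $(z_\lambda)$ in $\widetilde B$. If $u_g=\beta_g(u_e)$ for all $g$, take
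$$z_\lambda=1+\sum_{g\in G}\beta_g\big(r_{e,\lambda}(u_e-1)\big)\in\widetilde{B^\beta}.$$
Since $z_\lambda^*z_\lambda\to1$ and $z_\lambda z_\lambda^*\to 1$, the $z_\lambda$ are eventually invertible. Put $w_\lambda=z_\lambda|z_\lambda|^{-1}$ when $z_\lambda$ is invertible, and $w_\lambda=1$ otherwise. Then $w_\lambda$ is a unitary in $C^*(1,z_\lambda)$, and $w_\lambda-z_\lambda\to0$.
\end{proof}

\section{Classification of equivariant *-homomorphisms and of actions}

In this section we determine which classes contain an equivariant map, or an equivariant isomorphism, and to what extent such a map is unique. We then restate the answer in terms of classifying functors.

\subsection{Equivariant *-homomorphisms}

We begin with uniqueness, which is independent of the rest of this subsection.

\begin{proposition}\label{prop: uniqueness}
Suppose that $\beta$ has the Rokhlin property, and let $\phi,\psi\colon A\to B$ be equivariant *-homomorphisms. If $\phi\au\psi$, then $\phi\Gau\psi$.
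\end{proposition}

\begin{proof}
Let $F\subseteq A$ be finite and let $\varepsilon>0$. We may assume that $F$ is $\alpha$-invariant. Choose $u\in\U(1+B)$ with $\|u\phi(a)u^*-\psi(a)\|<\varepsilon$ for all $a\in F$. By equivariance, each $u_g=\beta_g(u)$ satisfies the same inequalities. Lemma \ref{lem: averaging} gives $w$, represented by unitaries $w_\lambda\in\widetilde{B^\beta}$, such that
$$\|w\phi(a)w^*-\psi(a)\|=\Big\|\sum_{g\in G}r_g\big(u_g\phi(a)u_g^*-\psi(a)\big)\Big\|<\varepsilon$$
for all $a\in F$. The same bound then holds for $w_\lambda$ when $\lambda$ is large.
\end{proof}

The existence theorem rests on the following notion.

\begin{definition}\label{def: admissible}
Let $X$ be a class of *-homomorphisms from $A$ to $B$. A finite set $R\subseteq A\times B$ is \emph{$X$-admissible} if it is invariant under $\alpha_g\times\beta_g$ for all $g\in G$, and there is $\phi\in X$ such that
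$$\|\phi(x)-y\|<1\quad\text{for all } (x,y)\in R.$$
Such a map $\phi$ is called a \emph{witness} for $R$.
\end{definition}

\begin{lemma}\label{lem: forth}
Suppose that $\beta$ has the Rokhlin property and that $X$ is invariant. Let $R$ be $X$-admissible and let $a\in A$. Then $R$ is contained in an $X$-admissible set that contains $(a,b)$ for some $b\in B$.
\end{lemma}

\begin{proof}
Let $\phi$ be a witness for $R$, and define $\Phi\colon A\to Q$ by
$$\Phi(x)=\sum_{g\in G}r_g\,(g\cdot\phi)(x).$$
This map is equivariant, because
$$\beta_h(\Phi(x))=\sum_{g\in G}r_{hg}\,(hg\cdot\phi)(\alpha_h(x))=\Phi(\alpha_h(x)).$$
For $(x,y)\in R$, part (i) of Lemma \ref{lem: averaging} and the invariance of $R$ give
$$\|\Phi(x)-y\|\le\max_{g\in G}\|(g\cdot\phi)(x)-y\|=\max_{g\in G}\|\phi(\alpha_{g^{-1}}(x))-\beta_{g^{-1}}(y)\|<1.$$
Fix $\varepsilon\in(0,\frac12)$ such that $\|\Phi(x)-y\|<1-\varepsilon$ for all $(x,y)\in R$.

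Let $F$ consist of the first entries of the pairs in $R$, together with the orbit of $a$. Since $g\cdot\phi\au\phi$, there are $u_g\in\U(1+B)$ such that $\Ad(u_g)\phi$ is within $\varepsilon$ of $g\cdot\phi$ on $F$. Let $w$ be the unitary provided by Lemma \ref{lem: averaging}. Then $\Psi=\Ad(w)\phi$ is within $\varepsilon$ of $\Phi$ on $F$, and therefore
$$\|\Psi(x)-y\|<1\qquad\text{and}\qquad\|\Psi(\alpha_g(a))-\beta_g(\Psi(a))\|<2\varepsilon<1$$
for all $(x,y)\in R$ and $g\in G$. For large $\lambda$, these finitely many strict inequalities also hold with $\psi=\Ad(w_\lambda)\phi\in X$ in place of $\Psi$. With $b=\psi(a)$, they say that $\psi$ is a witness for $R\cup\{(\alpha_g(a),\beta_g(b))\colon g\in G\}$.
\end{proof}

\begin{lemma}\label{lem: back}
Let $Y$ be an inverse of $X$. Then $R\subseteq A\times B$ is $X$-admissible if and only if $R^{-1}=\{(y,x)\colon (x,y)\in R\}$ is $Y$-admissible.
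\end{lemma}

\begin{proof}
Let $\phi$ be a witness for $R$. For all $\chi\in Y$ and $(x,y)\in R$, we have
$$\|\chi(y)-x\|\le\|y-\phi(x)\|+\|\chi\phi(x)-x\|.$$
The first term on the right is less than $1$. Since $\chi\phi\au\id_A$, conjugating $\chi$ by a unitary makes the second term as small as we like, for all $(x,y)\in R$ at once. This gives a witness for $R^{-1}$. The converse follows by symmetry.
\end{proof}

\begin{theorem}\label{thm: main}
Suppose that $A$ is separable and that $\beta$ has the Rokhlin property. Let $X$ be an invariant class of *-homomorphisms from $A$ to $B$.
\begin{itemize}
\item[(i)] The class $X$ contains an equivariant *-homomorphism.
\item[(ii)] If moreover $B$ is separable, $\alpha$ has the Rokhlin property, and $X$ has an inverse, then $X$ contains an equivariant isomorphism.
\end{itemize}
\end{theorem}

\begin{proof}
Let $(a_n)_{n\in\N}$ be dense in $A$. By Lemma \ref{lem: forth}, there are $X$-admissible sets
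$$\emptyset=R_0\subseteq R_1\subseteq R_2\subseteq\cdots$$
such that $a_n$ is the first entry of a pair in $R_n$. In case (ii), let $Y$ be an inverse of $X$ and let $(b_n)_{n\in\N}$ be dense in $B$. At stage $n$, we then also apply Lemma \ref{lem: forth} to the invariant class $Y$, the set $R_n^{-1}$ and the element $b_n$, using the Rokhlin property of $\alpha$. By Lemma \ref{lem: back}, this enlarges $R_n$ to an $X$-admissible set in which $b_n$ occurs as a second entry. Let $\phi_n$ be a witness for $R_n$, and put $R=\bigcup_n R_n$.

A continuous seminorm that is bounded on a dense set is bounded everywhere, and hence is zero. We apply this three times.

\emph{Convergence.} The seminorm
$$x\mapsto\limsup_{m,n\to\infty}\|\phi_m(x)-\phi_n(x)\|$$
is continuous, being dominated by $2\|x\|$. If $(x,y)\in R$, then $\phi_n(x)$ is eventually within $1$ of $y$, so the seminorm is at most $2$ at every $a_k$. Thus it is zero, and $(\phi_n)$ converges pointwise to a *-homomorphism $\psi\in X$. Moreover,
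\begin{equation}\label{eq: limit}
\|\psi(x)-y\|\le1\quad\text{for all }(x,y)\in R.
\end{equation}

\emph{Equivariance.} Let $g\in G$. Applying \eqref{eq: limit} to $(x,y)\in R$ and to $(\alpha_g(x),\beta_g(y))\in R$, we see that the continuous seminorm
$$x\mapsto\|\psi(\alpha_g(x))-\beta_g(\psi(x))\|$$
is at most $2$ at every $a_k$. Thus it is zero, which proves (i).

\emph{Bijectivity.} In case (ii), the continuous seminorm $y\mapsto\mathrm{dist}(y,\psi(A))$ is at most $1$ at every $b_k$, by \eqref{eq: limit}. Thus it is zero, and $\psi$ is surjective because its range is closed. Finally, for $\chi\in Y$ we have $\chi\psi\au\id_A$. Hence $\chi\psi$ is isometric, and $\psi$ is injective.
\end{proof}

\begin{remark}
The induction may start from any admissible set $R_0$, and this gives a quantitative statement. Given $\phi\in X$, a finite set $F\subseteq A$ and $\varepsilon>0$, put
$$t_a=\frac\varepsilon2+\max_{g\in G}\|(g\cdot\phi)(a)-\phi(a)\|\qquad\text{for } a\in F.$$
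Then $\phi$ is a witness for $R_0=\{t_a^{-1}(\alpha_g(a),\beta_g(\phi(a)))\colon a\in F,\ g\in G\}$. By \eqref{eq: limit}, the resulting equivariant map satisfies $\|\psi(a)-\phi(a)\|\le t_a$ for $a\in F$. Approximating $\psi$ on $\bigcup_g\alpha_g(F)$ by a unitary conjugate of $\phi$ yields the two estimates in \cite[Proposition 3.2 (i)]{GS}.
\end{remark}

\subsection{Classifying functors and conjugacy of actions}

Let $\mathbf B$ be a subcategory of the category of separable C*-algebras. We assume that a *-homomorphism which is approximately unitarily equivalent to a morphism of $\mathbf B$ is again a morphism of $\mathbf B$. This is automatic for full subcategories, the case implicit in \cite{GS}, and it also allows one to restrict to unital maps.

For any category $\mathbf C$, let $\mathbf C_G$ be the category of objects of $\mathbf C$ with an action of $G$, together with the equivariant morphisms. A functor $\F\colon\mathbf B\to\mathbf C$ induces a functor $\F_G\colon\mathbf B_G\to\mathbf C_G$, given by
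$$\F_G(A,\alpha)=\big(\F(A),(\F(\alpha_g))_{g\in G}\big)\qquad\text{and}\qquad\F_G(\phi)=\F(\phi).$$

\begin{definition}
The functor $\F$ \emph{classifies homomorphisms} if, for all objects $A$ and $B$ of $\mathbf B$, every morphism $\F(A)\to\F(B)$ has the form $\F(\phi)$, and two morphisms $\phi,\psi\colon A\to B$ satisfy $\F(\phi)=\F(\psi)$ exactly when $\phi\au\psi$.
\end{definition}

The next result contains Theorems 3.2 and 3.3 of \cite{GS}. No assumption about inductive limits is made on $\mathbf C$ or on $\F$.

\begin{theorem}\label{thm: functor}
Let $\F\colon\mathbf B\to\mathbf C$ be a functor that classifies homomorphisms. Let $(A,\alpha)$ and $(B,\beta)$ be objects of $\mathbf B_G$, and suppose that $\beta$ has the Rokhlin property.
\begin{itemize}
\item[(i)] Every morphism $\rho\colon\F_G(A,\alpha)\to\F_G(B,\beta)$ has the form $\F_G(\psi)$ for some morphism $\psi\colon(A,\alpha)\to(B,\beta)$.
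\item[(ii)] Two morphisms $\phi,\psi\colon(A,\alpha)\to(B,\beta)$ satisfy $\F_G(\phi)=\F_G(\psi)$ if and only if $\phi\Gau\psi$.
\item[(iii)] If $\alpha$ also has the Rokhlin property and $\rho$ is an isomorphism, then the map $\psi$ in (i) can be chosen to be an isomorphism.
\end{itemize}
In particular, two Rokhlin actions are conjugate in $\mathbf B$ if and only if their images under $\F_G$ are isomorphic.
\end{theorem}

\begin{proof}
The morphisms $\phi\colon A\to B$ with $\F(\phi)=\rho$ form a single class $X$. It is invariant, since
$$\F(\beta_g\phi)=\F(\beta_g)\rho=\rho\,\F(\alpha_g)=\F(\phi\alpha_g)$$
for $\phi\in X$. If $\rho$ is an isomorphism, then the morphisms $\chi$ with $\F(\chi)=\rho^{-1}$ form an inverse $Y$ of $X$. Parts (i) and (iii) now follow from Theorem \ref{thm: main}; in (iii), the map $\psi^{-1}$ is a morphism of $\mathbf B$ because $\psi^{-1}\au\psi^{-1}\psi\chi=\chi$ for $\chi\in Y$. Part (ii) follows from Proposition \ref{prop: uniqueness}.
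\end{proof}

We finish with the rigidity theorem of Izumi, Nawata, and Gardella and Santiago, in the general form of \cite[Theorem 3.4]{GS}.

\begin{corollary}\label{cor: rigidity}
Let $\alpha$ and $\beta$ be actions of $G$ with the Rokhlin property on a separable C*-algebra $A$. The following are equivalent:
\begin{itemize}
\item[(i)] $\alpha_g\au\beta_g$ for all $g\in G$;
\item[(ii)] there is an automorphism $\psi$ of $A$ such that $\psi\au\id_A$ and $\psi\alpha_g=\beta_g\psi$ for all $g\in G$.
\end{itemize}
\end{corollary}

\begin{proof}
Condition (i) says that the class of $\id_A$ is invariant. This class is its own inverse, so Theorem \ref{thm: main} gives (ii). Conversely, (ii) implies $\alpha_g\au\psi\alpha_g=\beta_g\psi\au\beta_g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} S.~Barlak and G.~Szab\'o, \emph{Sequentially split *-homomorphisms between C*-algebras}, Internat. J. Math. \textbf{27} (2016), 1650105.

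\bibitem{BSV} S.~Barlak, G.~Szab\'o and C.~Voigt, \emph{The spatial Rokhlin property for actions of compact quantum groups}, J. Funct. Anal. \textbf{272} (2017), 2308--2360.

\bibitem{BY} I.~Ben Yaacov, \emph{Fra\"iss\'e limits of metric structures}, J. Symb. Log. \textbf{80} (2015), 100--115.

\bibitem{Connes} A.~Connes, \emph{Periodic automorphisms of the hyperfinite factor of type II$_1$}, Acta Sci. Math. (Szeged) \textbf{39} (1977), 39--66.

\bibitem{Elliott} G.~A.~Elliott, \emph{Towards a theory of classification}, Adv. Math. \textbf{223} (2010), 30--48.

\bibitem{EK} D.~E.~Evans and A.~Kishimoto, \emph{Trace scaling automorphisms of certain stable AF algebras}, Hokkaido Math. J. \textbf{26} (1997), 211--224.

\bibitem{GKL} E.~Gardella, M.~Kalantar and M.~Lupini, \emph{Rokhlin dimension for compact quantum group actions}, arXiv:1703.10999.

\bibitem{GS} E.~Gardella and L.~Santiago, \emph{Equivariant *-homomorphisms, Rokhlin constraints and equivariant UHF-absorption}, J. Funct. Anal. \textbf{270} (2016), 2543--2590. Numbering refers to the preprint arXiv:1501.05560.

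\bibitem{GPS} S.~Gir\'on Pacheco and G.~Szab\'o, \emph{Classification of anomalous actions of finite groups with the Rokhlin property}, arXiv:2608.09517.

\bibitem{HJ} R.~H.~Herman and V.~F.~R.~Jones, \emph{Period two automorphisms of UHF C*-algebras}, J. Funct. Anal. \textbf{45} (1982), 169--176.

\bibitem{Izumi} M.~Izumi, \emph{Finite group actions on C*-algebras with the Rohlin property, I}, Duke Math. J. \textbf{122} (2004), 233--280.

\bibitem{Jones} V.~F.~R.~Jones, \emph{Actions of finite groups on the hyperfinite type II$_1$ factor}, Mem. Amer. Math. Soc. \textbf{28} (1980), no.~237.

\bibitem{Masumoto} S.~Masumoto, \emph{On a generalized Fra\"iss\'e limit construction}, arXiv:1611.06383.

\bibitem{Nawata} N.~Nawata, \emph{Finite group actions on certain stably projectionless C*-algebras with the Rohlin property}, Trans. Amer. Math. Soc. \textbf{368} (2016), 471--493.

\bibitem{Santiago} L.~Santiago, \emph{Crossed products by actions of finite groups with the Rokhlin property}, Internat. J. Math. \textbf{26} (2015), 1550042.

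\end{thebibliography}

\end{document}
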